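\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propA}{Proposition A}
\newtheorem*{thm}{Theorem}
\newtheorem*{question}{Bellamy's Question}
\newtheorem*{criterion}{Invariance Criterion}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\step}[1]{\medskip\noindent$#1.-$\ }

\begin{document}

\title[Fixed points and indecomposable subcontinua.]
{On fixed points and indecomposable subcontinua of tree-like continua.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

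\section{Introduction.}

A \emph{continuum} is a nonempty compact connected metric space, and a
\emph{map} is a continuous function. A continuum is \emph{tree-like} if it has
maps onto finite trees with fibers of arbitrarily small diameter. It is
\emph{indecomposable} if it is not the union of two proper subcontinua, and it
has the \emph{fixed point property} if each of its self-maps fixes a point.

Borsuk proved that arcwise connected tree-like continua have the fixed point
property~\cite{Bo}. Ma\'nka extended this to all tree-like continua with no
indecomposable subcontinua other than points~\cite{Ma}. Some hypothesis is
necessary: Bellamy found a tree-like continuum without the fixed point
property~\cite{Be}, answering a question of Bing~\cite{Bi}. For further
examples see~\cite{OR}, \cite{Mi2}, \cite{HM} and~\cite{HH}.

By Ma\'nka's theorem every such example contains a nondegenerate indecomposable
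continuum. In this paper we show that it need not contain one which itself
fails to have the fixed point property (Theorem~A).

\subsection{Reduction to indecomposable subcontinua.}

The following is Problem~26 in the 1983 list~\cite{Le}, reprinted
in~\cite{Pe}.

\begin{question}
If all the indecomposable subcontinua of a tree-like continuum $X$ have the
fixed point property, does $X$ have it too?
\end{question}

For continua in the plane the answer is yes. Indeed, by the work of
Bell~\cite{Bl} and Sieklucki~\cite{Si}, a fixed-point-free self-map of a
non-separating plane continuum leaves some indecomposable subcontinuum
invariant.

This argument is not available in general, since Minc constructed a self-map of
a tree-like continuum with no invariant indecomposable
subcontinuum~\cite{Mi1}. His is the closest earlier result that we know of. It
concerns the restrictions of one map. To answer the question above one has to
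control \emph{all} the self-maps of \emph{all} the indecomposable subcontinua.

\subsection{A negative answer.}

A continuum is \emph{irreducible about} a subset if no proper subcontinuum
contains that subset.

\begin{thmA}
There is a tree-like continuum $X$ without the fixed point property for which
the following statements hold.
\begin{enumerate}
\item[1.] $X$ has exactly one nondegenerate indecomposable subcontinuum $K$, and
$K$ has the fixed point property.
\item[2.] Every subcontinuum of $X$ that is irreducible about a finite set has
the fixed point property.
\end{enumerate}
\end{thmA}

Part~1 answers Bellamy's Question. Every indecomposable continuum is
irreducible about a set of at most two points, so part~2 shows that the answer
remains negative under a stronger hypothesis. By the theorem of Bell and
Sieklucki, $X$ does not embed in the plane; Theorem~A does not decide the plane
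fixed point problem.

\subsection{An invariance criterion for surjective maps.}

We control the self-maps of $K$ by placing in $K$ a subcontinuum that every
surjection must preserve.

\begin{definition}\label{def}
A subset $E$ of a space $L$ is {\bf saturated} if every path in $L$ that meets
$E$ stays in $E$. A continuum is {\bf tight} if its only closed saturated
subsets are itself and the empty set. A subcontinuum $C$ of $L$ is
{\bf terminal} if every subcontinuum of $L$ that meets $C$ either contains $C$
or is contained in $C$.
\end{definition}

The \emph{sine curve} is the continuum $D = I \cup W \subset \R^2$, where
$$
I = \{0\} \times [-1,1], \qquad W = \{ (x, \sin(1/x)) \mid 0 < x \le 1 \}.
$$
It is tree-like, and its arc components are $I$ and $W$. It is not tight,
because $I$ is closed.

\begin{criterion}
Let $K$ be a tree-like continuum and let $\hD \ne K$ be a terminal subcontinuum
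homeomorphic to the sine curve. Suppose that each saturated proper subcontinuum
of $K$ is tight or is contained in $\hD$. Then every surjective map
$F : K \to K$ satisfies $F(\hD) = \hD$.
\end{criterion}

To build $K$ we start with a fixed-point-free map of a continuum of Bellamy's
type. We replace one point by $D$, and each of its iterated preimages by a
tight continuum $Z$ containing $D$. The criterion then leads to the following
statement.

\begin{propA}
Every subcontinuum of $K$, including $K$ itself, has the fixed point property.
\end{propA}

In particular the original map does not lift to $K$. We obtain $X$ by attaching
arcs to $K$, so that the copy of $D$ grows into a copy of $Z$. These arcs create
no new indecomposable subcontinua, and they allow the map to lift.

The construction in Section~\ref{sec bellamy} follows Bellamy's
idea~\cite{Be}; we include it because we need explicit coordinates. Replacing
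points by terminal continua is a classical method, see~\cite{AC}, and so is the
use of special subcontinua to restrict self-maps, see~\cite{Co}. Minc also
modifies a continuum of Bellamy's type in~\cite{Mi2}.

\section{Preliminaries.}

\subsection{Continua.}\label{continua}

We use the following standard facts, see~\cite{Na}.

If $L$ is a proper subcontinuum of a continuum $K$, then every neighborhood of
$L$ contains a subcontinuum strictly larger than $L$ (\emph{boundary bumping}).

A proper subcontinuum of an indecomposable continuum has empty interior. A
nondegenerate indecomposable continuum has uncountably many pairwise disjoint
composants, and hence uncountably many arc components.

If two continua with the fixed point property meet in exactly one point, their
union has the fixed point property.

\subsection{Tree-like continua.}

Points count as tree-like. Subcontinua and inverse limits of tree-like continua
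are tree-like. In a tree-like continuum the intersection of two subcontinua is
connected or empty. Applying this to a subcontinuum and an arc gives the
following lemma.

\begin{lemma}\label{arcs}
Let $L$ be a subcontinuum of a tree-like continuum $X$. Every arc in $X$ with
both endpoints in $L$ is contained in $L$. In particular, points of $L$ that
can be joined by a path in $X$ can be joined by a path in $L$.
\end{lemma}

A continuum of dimension at most one is tree-like if and only if it has trivial
shape; this is the theorem of Case and Chamberlin~\cite{CC}, in the language of
shape. In particular a contractible continuum of dimension one is tree-like. By
a theorem of Sher~\cite{Sh}, if a surjective map between finite-dimensional
compact metric spaces has fibers of trivial shape, then the two spaces have the
same shape. Together these give the next lemma.

\begin{lemma}\label{cell}
Let $L \to L'$ be a surjective map between compact metric spaces of dimension
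at most one, whose fibers are tree-like continua. Then $L$ is a tree-like
continuum if and only if $L'$ is.
\end{lemma}

To check the hypothesis on dimension we use the countable sum theorem: a metric
space that is a countable union of compact sets of dimension at most one has
dimension at most one~\cite{En}.

The only fixed point theorem that we need is the following.

\begin{thm}[Fugate and Mohler~\cite{FM}]
A tree-like continuum with finitely many arc components has the fixed point
property.
\end{thm}

\section{Saturated sets and terminal continua.}\label{sec criterion}

Here we prove the Invariance Criterion and describe the continuum $Z$. Note
that the preimage of a saturated set under a map is saturated, and that the
components of a saturated set are saturated.

\subsection{Proof of the Invariance Criterion.}

We identify $\hD$ with $I \cup W$.

\step{1} The set $\hD$ is saturated in $K$. Otherwise the image of some path
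meets both $\hD$ and its complement, and so contains $\hD$. By
Lemma~\ref{arcs} the sine curve would then be path connected, which it is not.

Since $F$ is surjective, $F^{-1}(\hD)$ is a nonempty proper closed saturated
subset of $K$. Let $L$ be one of its components. Then $L$ is a saturated proper
subcontinuum of $K$.

\step{2} We show that $F(L) = \hD$. For $j \ge 1$, boundary bumping gives a
continuum $L_j \supsetneq L$ inside the $1/j$-neighborhood of $L$. The
continuum $F(L_j)$ meets $\hD$. It is not contained in $\hD$, because $L$ is a
component of $F^{-1}(\hD)$. Hence $\hD \subset F(L_j)$. Letting $j \to \infty$
we obtain $\hD \subset F(L)$.

\step{3} By~2, the set $L \cap F^{-1}(I)$ is a nonempty proper closed saturated
subset of $L$. So $L$ is not tight, and the hypothesis gives $L \subset \hD$.
The only nonempty closed saturated subsets of $\hD$ are $I$ and $\hD$. We
cannot have $L = I$, since $F(L)$ is not path connected. Thus $L = \hD$ and
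$F(\hD) = \hD$. \qed

\subsection{A tight continuum containing the sine curve.}\label{sec Z}

We regard $D$ as a subset of $\R^2 \times \{0\} \subset \R^2 \times \R^2$. For
$k \ge 1$ let $\gamma_k : [0,1] \to \R^2$ be a path that goes straight from the
origin to $(1/(k\pi), 0) \in W$, and then follows $W$ to $(1, \sin 1)$. Put
$$
b_k = (1/k, 1/k^2), \qquad
H_k = \{ (\gamma_k(r), r b_k) \mid 0 \le r \le 1 \}, \qquad
Z = D \cup \bigcup_{k \ge 1} H_k .
$$
Each $H_k$ is an arc with one endpoint at the origin, which belongs to $I$.

\begin{lemma}\label{Z}
The set $Z$ is a tight tree-like continuum. It is the union of two path
connected sets, each of which meets $D$.
\end{lemma}

\begin{proof}
The arc $H_k$ lies within distance $3/k$ of $D$, so $Z$ is compact. It has
dimension one by the sum theorem. The second projection sends $Z$ onto the
union of the segments $[0, b_k]$, which is a contractible continuum of
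dimension one. No two of the vectors $b_k$ are proportional, so the fiber over
$0$ is $D$ and the other fibers are points. By Lemma~\ref{cell}, $Z$ is a
tree-like continuum.

The sets $W$ and $I' = I \cup \bigcup_k H_k$ are path connected and cover $Z$.
The closure of $W$ meets $I'$. The closure of $I'$ meets $W$, because the free
endpoints of the arcs $H_k$ converge to $(1, \sin 1) \in W$. So a closed
saturated set that meets one of $W$ and $I'$ contains both.
\end{proof}

\section{A continuum of Bellamy's type.}\label{sec bellamy}

We describe a homeomorphism of a Knaster continuum with a single fixed point.
We then remove this fixed point by replacing an arc with a cone.

\subsection{The Knaster continuum.}

Let $\Lambda = \varprojlim \Z/6^k\Z = \Z_2 \times \Z_3$, where $\Z_2$ and
$\Z_3$ are the rings of $2$-adic and $3$-adic integers. Consider the solenoid
$$
\Sigma = (\R \times \Lambda) / \{ (n, -n) \mid n \in \Z \}
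\cong \varprojlim \R / 6^k \Z
$$
and its quotient $N = \Sigma / \{\pm 1\}$. The space $N$ is the inverse limit
of the arcs $(\R/6^k\Z)/\{\pm 1\}$, so it is a tree-like continuum. We write
$[t,z] \in N$ for the class of $(t,z)$; thus
$[t,z] = [-t,-z] = [t+1, z-1]$.

Define $\theta : N \to [0, 1/2]$ by $\theta[t,z] = \operatorname{dist}(t, \Z)$.
A point with $\theta < 1/2$ has a representative $(t,z)$ with $|t| < 1/2$,
unique up to sign. In particular $(t,z) \mapsto [t,z]$ is a homeomorphism from
$(0,1/2) \times \Lambda$ onto the open set $\{ 0 < \theta < 1/2 \}$.

The sets $\ell_z = \{ [t,z] \mid t \in \R \}$ are the \emph{leaves} of $N$.
They partition $N$, and $\ell_z = \ell_{z'}$ if and only if
$z' \in \pm z + \Z$. If $z \notin \Z$, then $2z \notin \Z$, and so
$t \mapsto [t,z]$ is injective. The leaf $\ell_0$ is parametrized injectively
by $[t,0]$, $t \ge 0$. A \emph{half-leaf} is the image of a half-line under
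$t \mapsto [t,z]$.

\begin{lemma}\label{knaster} \
\begin{enumerate}
\item[1.] Every half-leaf is dense in $N$.
\item[2.] Every proper subcontinuum of $N$ lies in a leaf.
\item[3.] The map $h[t,z] = [2t,2z]$ is a homeomorphism of $N$, and its only
fixed point is $o = [0,0]$.
\end{enumerate}
\end{lemma}

\begin{proof} \

\step{1} We have $[t+n,z] = [t,z+n]$, and each half-line of $\Z$ is dense in
$\Lambda$.

\step{2} Let $L$ be a proper subcontinuum and let $L'$ be its preimage in
$\Sigma$. The map $L' \to L$ is open, closed and at most two-to-one. So $L'$
has at most two components, and each maps onto $L$. The proper closed set $L'$
misses the image of some set $\{t\} \times (z + 6^k \Lambda)$. The complement
of this image is homeomorphic to $(t, t+6^k) \times (z + 6^k\Lambda)$, and each
of its components projects into a leaf.

\step{3} Multiplication by $6$ is an automorphism of
$\varprojlim \R/6^k\Z$, hence so are multiplication by $2$ and by $3$. Thus $h$
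is a homeomorphism, and $2x = \pm x$ implies $x = 0$.
\end{proof}

\subsection{Removing the fixed point.}

\begin{lemma}\label{color}
There is a locally constant function $c$ from $\Lambda \setminus \{0\}$ to a
set with five elements, such that $c(-z) = c(z)$ and $c(2z) \ne c(z)$.
\end{lemma}

\begin{proof}
The set of values is the disjoint union of $\Z/2\Z$ and the group
$(\Z/9\Z)^\times/\{\pm 1\}$, which has order three and is generated by $2$. For
$z = (z', z'') \ne 0$, let $i$ be the $2$-adic valuation of $z'$ and let $j$ be
the $3$-adic valuation of $z''$. At least one of them is finite. If $i < j$,
let $c(z)$ be the parity of $i$. If $i \ge j$, let $c(z)$ be the class of
$3^{-j} z''$ in $(\Z/9\Z)^\times/\{\pm 1\}$.

This function is even and locally constant. Doubling $z$ adds one to $i$ and
does not change $j$. So it changes the parity, or multiplies the class by $2$,
or moves $z$ from the first case to the second.
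\end{proof}

Let $\Omega$ be the compact space of sequences $(a_j)_{j \ge 0}$ in these five
symbols with $a_{j+1} \ne a_j$ for all $j$. The shift
$\sigma : \Omega \to \Omega$ has no fixed point. The map
$$
\alpha : \Lambda \setminus \{0\} \to \Omega, \qquad
\alpha(z) = (c(2^j z))_{j \ge 0},
$$
is even and satisfies $\alpha(2z) = \sigma(\alpha(z))$. Let $A \subset \Omega$
be the nonempty compact set of its cluster values at $0$.

We write the points of the cone over $\Omega$ as $\lambda a$, with
$0 \le \lambda \le 1$ and $a \in \Omega$, and its vertex as $0$. Consider the
arc $J = \{ [t,0] \mid 0 \le t \le 1/8 \}$, and note that
$h^{-1}(J) \subset J$. Define a map $\beta : N \setminus J \to \Cone(\Omega)$
by
$$
\beta[t,z] = (1 - 8|t|)\, \alpha(z) \ \text{ if } |t| \le 1/8,
\qquad \beta(y) = 0 \ \text{ if } \theta(y) \ge 1/8 .
$$
Let $Y \subset N \times \Cone(\Omega)$ be the closure of the graph of $\beta$.
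Its fiber over $[t,0] \in J$ is $\{ (1-8t) a \mid a \in A \}$. So the part of
$Y$ over $J$ is a copy of $\Cone(A)$, with its vertex over $[1/8, 0]$. This
cone is contractible and has dimension one, so it is tree-like.

We will need to perturb $h$ inside the closed set
$$
B = \{ y \in N \mid 1/5 \le \theta(y) \le 1/4 \}.
$$

\begin{proposition}\label{lift}
Let $p : N \to N$ be a map with $p(B) \subset B$ that is the identity outside
$B$. Then $g = p \circ h$ lifts to a map $\tg : Y \to Y$ without fixed points.
\end{proposition}

\begin{proof} \

\step{1} Define a self-map of $\Cone(\Omega)$ by
$\tau(\lambda a) = \max\{ 2\lambda - 1, 0 \}\, \sigma(a)$. If $y \notin J$ and
$\theta(y) < 1/4$, then $\beta(h(y)) = \tau(\beta(y))$. Indeed, both sides are
$0$ when $\theta(y) \ge 1/16$, and otherwise the equality follows from
$\alpha(2z) = \sigma(\alpha(z))$. So the formulas
$$
\tg(y,e) = (g(y), \tau(e)) \ \text{ if } \theta(y) < 1/4, \qquad
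\tg(y,e) = (g(y), \beta(h(y))) \ \text{ if } y \notin J
$$
agree where both apply, and define a continuous function on $Y$. Since $B$ is
disjoint from $J$ and $\beta$ vanishes on $B$, we have $\beta \circ p = \beta$
on $N \setminus J$. Thus $\tg$ sends the graph of $\beta$ into itself, and
therefore $\tg(Y) \subset Y$.

\step{2} Suppose that $\tg(y,e) = (y,e)$. If $h(y) \in B$, then
$y = p(h(y)) \in B$. This is impossible, because $\theta \ge 2/5$ on $h(B)$.
Hence $y = h(y)$, that is, $y = o$. Then $e = 1a$ for some $a \in A$, and
$\tau(e) = e$ gives $\sigma(a) = a$, a contradiction.
\end{proof}

\section{The continuum $X$ and its self-map.}\label{sec X}

In this section we define $X$ and $K$, and prove the following proposition.

\begin{proposition}\label{X}
The space $X$ is a tree-like continuum, and it has a self-map without fixed
points.
\end{proposition}

The proof is in Section~\ref{proof X}, after the definitions.

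\subsection{A local model.}

Put $t_k = 3 \cdot 2^{-k-1}$ for $k \ge 1$. The following elementary lemma is
proved in the Appendix.

\begin{lemma}\label{model}
There are a nondecreasing map $\varphi : [0,1] \to [0,1]$, bounded maps
$u, v : (0,1] \to \R^4$ and arcs $P_k \subset \R^4$, for $k \ge 1$, with the
following properties.
\begin{enumerate}
\item[1.] $\varphi$ fixes $0$ and each point $2^{-k}$, $k \ge 0$.
\item[2.] The sets of cluster values of $u$ and $v$ at $0$ are $D$ and $Z$,
respectively.
\item[3.] $u(t_k) \in P_k$, and $P_k \to Z$ in the Hausdorff metric.
\item[4.] For each $r \in (0,1]$, either $v(r) = u(\varphi(r))$, or there is
$k$ such that $\varphi(r) = t_k$ and $v(r) \in P_k$.
\end{enumerate}
\end{lemma}

Let $S$ and $S'$ be the closures in $[0,1] \times \R^4$ of the graphs of $u$
and $v$. Their fibers over $0$ are $D$ and $Z$. Put
$$
M = S \cup (\{0\} \times Z) \cup \bigcup_{k \ge 1} (\{t_k\} \times P_k).
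$$
By part~3 this set is compact. One can think of $M$ as a comb with spine $S$
and teeth $P_k$, and of $S'$ as a walk along the comb that goes up and down
each tooth. By parts~1 and~4,
\begin{equation}\label{walk}
(r,x) \in S' \quad \text{implies} \quad (\varphi(r), x) \in M .
\end{equation}

\subsection{A backward orbit.}

For $n \ge 0$ put
$$
z_n = (0, 2^{-n}) \in \Z_2 \times \Z_3, \qquad
q_n = \left[ \tfrac{9}{40}\, 2^{-n}, z_n \right] \in N,
$$
and let $Q = \{ q_n \mid n \ge 0 \}$. Then $h(q_{n+1}) = q_n$. Moreover
$q_0 \in B$, and $q_n \notin B$ for $n \ge 1$.

The only integer whose component in $\Z_2$ vanishes is $0$. Hence
$z_n \notin \Z$, and $z_n \pm z_m \notin \Z$ for $n \ne m$. So \emph{the points
$q_n$ lie on distinct leaves, none of which is $\ell_0$}.

We parametrize $B$ by
$$
\langle r, w \rangle = \left[ \tfrac{9 + r}{40}, z_0 + w \right],
\qquad (r,w) \in [-1,1] \times \Lambda ,
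$$
so that $q_0 = \langle 0, 0 \rangle$. The boundary of $B$ is contained in
$\{ |r| = 1 \}$. Put $\|w\| = 2^{-k}$ for
$w \in 6^k \Lambda \setminus 6^{k+1} \Lambda$, and $\|0\| = 0$. Define maps
$\rho_0 : N \to [0,1]$ and $p : N \to N$ by
$$
\rho_0 \langle r, w \rangle = \max \{ |r|, \|w\| \}, \qquad
p \langle r, w \rangle
= \langle \operatorname{sgn}(r)\, \varphi(|r|), w \rangle
$$
on $B$, and by $\rho_0(y) = 1$ and $p(y) = y$ outside $B$. Since $\varphi$ is
nondecreasing and fixes all the values of $\| \cdot \|$, we have
$\rho_0 \circ p = \varphi \circ \rho_0$.

From now on $g = p \circ h$, and $\tg$ is the lift given by
Proposition~\ref{lift}. For $n \ge 1$ put
$\rho_n = \rho_0 \circ h \circ g^{n-1}$. Then
\begin{equation}\label{shift}
\rho_0 \circ g = \varphi \circ \rho_1, \qquad
\rho_n \circ g = \rho_{n+1} \ \text{ for } n \ge 1 .
\end{equation}

We have $p^{-1}(q_n) = \{q_n\}$ for every $n$. For $n = 0$ this holds because
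$\varphi$ vanishes only at $0$, and for $n \ge 1$ because $q_n \notin B$. Hence
$g^{-1}(q_n) = \{ q_{n+1} \}$, and
\begin{equation}\label{zeros}
\rho_n^{-1}(0) = \{ q_n \} \ \text{ for all } n \ge 0 .
\end{equation}

\subsection{Definition of $X$ and $K$.}\label{fibers}

Let $X$ be the set of sequences
$$
(y, e, x_0, x_1, x_2, \ldots) \in
N \times \Cone(\Omega) \times \R^4 \times \R^4 \times \cdots
$$
such that
$$
(y,e) \in Y, \qquad (\rho_0(y), x_0) \in M, \qquad
(\rho_n(y), x_n) \in S' \ \text{ for } n \ge 1 .
$$
It is compact and metrizable in the product topology. Let $K \subset X$ be the
closed subset where $(\rho_0(y), x_0) \in S$, and let $\pi : X \to N$ be the
first coordinate.

Put $T_k = \rho_0^{-1}(t_k)$ and $T = \bigcup_k T_k$. Since $t_k$ is not a
value of $\| \cdot \|$, the compact set $T_k$ is contained in
$\{ \langle r, w \rangle \mid |r| = t_k \}$. So it has dimension zero and is
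nowhere dense. The set $T \cup \{q_0\}$ is closed.

Since $T \subset B \setminus \{q_0\}$, the sets $J$, $Q$ and $T$ are pairwise
disjoint. So by~\eqref{zeros}, over each point $y$ at most one of the
coordinates $e, x_0, x_1, \ldots$ is not determined by $y$. This gives the
following description, up to homeomorphism.

\medskip
\begin{center}
\begin{tabular}{l|c|c}
Part lying over & in $X$ & in $K$ \\ \hline
the arc $J$ & $\Cone(A)$ & $\Cone(A)$ \\
$q_0$ & $Z$ & $D$ \\
$q_n$, for $n \ge 1$ & $Z$ & $Z$ \\
a point of $T_k$ & $P_k$ & the point $u(t_k)$ \\
any other point & a point & a point
\end{tabular}
\end{center}
\medskip

\noindent
We write $\hD = K \cap \pi^{-1}(q_0)$. Over $N \setminus (J \cup Q)$ the set
$K$ is the image of the continuous section
$$
s(y) = \big( y, \beta(y), u(\rho_0(y)), v(\rho_1(y)), v(\rho_2(y)), \ldots
\big).
$$

\subsection{Proof of Proposition~\ref{X}.}\label{proof X} \

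\step{1} Let $X_m$ be the image of $X$ under the projection that forgets the
coordinates $x_n$ with $n > m$. Then $X$ is the inverse limit of the spaces
$X_m$, so it is enough to show that each $X_m$ is a tree-like continuum.

Over the open set $N \setminus (J \cup T \cup \{q_0, \ldots, q_m\})$ the space
$X_m$ is the graph of a continuous function. This part is therefore a countable
union of compact sets of dimension at most one. The rest of $X_m$ consists of a
copy of $\Cone(A)$, of $m+1$ copies of $Z$, and of copies of the sets
$T_k \times P_k$. By the sum theorem $\dim X_m \le 1$.

Let $N/J$ be obtained from $N$ by collapsing $J$ to a point. It has dimension
at most one, again by the sum theorem. By Lemma~\ref{cell}, applied to
$N \to N/J$, it is tree-like. Each fiber of the surjection $X_m \to N/J$ is a
point, an arc, a copy of $Z$ or a copy of $\Cone(A)$. All of these are
tree-like continua. A second application of Lemma~\ref{cell} shows that $X_m$
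is a tree-like continuum.

\step{2} Define
$$
f(y, e, x_0, x_1, x_2, \ldots) = (\tg(y,e), x_1, x_2, x_3, \ldots).
$$
For a point of $X$, formulas~\eqref{shift} and~\eqref{walk} give
$$
(\rho_0(g(y)), x_1) = (\varphi(\rho_1(y)), x_1) \in M,
$$
and for $n \ge 1$,
$$
(\rho_n(g(y)), x_{n+1}) = (\rho_{n+1}(y), x_{n+1}) \in S' .
$$
So $f$ is a map from $X$ to itself. It has no fixed point, because $\tg$ has
none. \qed

\section{The subcontinua of $X$.}\label{sec sub}

We now describe the subcontinua of $X$, and check the hypotheses of the
Invariance Criterion for $K$.

\begin{proposition}\label{dichotomy}
The set $K$ is an indecomposable continuum. Every subcontinuum of $X$ that does
not contain $K$ has at most four arc components.
\end{proposition}

\begin{proposition}\label{hypotheses}
The continuum $\hD$ is terminal in $K$. Every saturated proper subcontinuum of
$K$ is contained in $\hD$ or is homeomorphic to $Z$.
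\end{proposition}

Before the proofs we note a consequence of the first proposition.

\begin{corollary}\label{unique}
The only nondegenerate indecomposable subcontinuum of $X$ is $K$. Every
subcontinuum of $X$ that does not contain $K$ has the fixed point property.
\end{corollary}

\begin{proof}
A nondegenerate indecomposable subcontinuum $L$ has uncountably many arc
components, so it contains $K$. Now $K$ contains the nonempty open subset
$\pi^{-1}(N \setminus B)$ of $X$. So $K$ has nonempty interior in $L$, and
$L = K$. The second assertion follows from the theorem of Fugate and Mohler.
\end{proof}

\subsection{Two lemmas on the projection.}

\begin{lemma}\label{onto}
Every closed set $E \subset X$ with $\pi(E) = N$ contains $K$.
\end{lemma}

\begin{proof}
The set $G = N \setminus (J \cup Q \cup T)$ is dense in $N$ by Baire's theorem.
The fibers of $\pi$ over $G$ are points, so $s(G) \subset E$. It remains to
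show that $s(G)$ is dense in $K$.

Let $\xi \in K$ and $y = \pi(\xi)$. The coordinate functions $\beta$,
$u \circ \rho_0$ and $v \circ \rho_n$ of $s$ are defined and continuous on the
open sets $N \setminus J$, $N \setminus \{q_0\}$ and $N \setminus \{q_n\}$. All
of these open sets contain $y$, with at most one exception. For those that do,
the corresponding coordinate of $\xi$ is the value of the function at $y$.

If there is an exception, the corresponding coordinate of $\xi$ is a cluster
value of the function at $y$. For $\beta$ this is the definition of $Y$. For
the other functions it follows from part~2 of Lemma~\ref{model}. Indeed, $N$ is
a continuum, so by~\eqref{zeros} the map $\rho_n$ takes all small positive
values, at points that tend to $q_n$ as the value tends to $0$. Since $G$ is
dense and the function is continuous on its open domain, this cluster value is
attained along a sequence $y_j \to y$ in $G$. If there is no exception, take
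any sequence $y_j \to y$ in $G$. In both cases $s(y_j) \to \xi$.
\end{proof}

\begin{lemma}\label{paths} \
\begin{enumerate}
\item[1.] Every point of $X$ is joined to $K$ by a path within its fiber.
\item[2.] For each leaf $\ell$, the set $\pi^{-1}(\ell)$ is the union of at
most four path connected sets.
\item[3.] If $\xi \in K$ and $\pi(\xi) \notin Q$, then the path component of
$\xi$ in $K$ is dense in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 follows from the table in Section~\ref{fibers} and Lemma~\ref{Z}. For
the other parts, consider the set $K_\ell = K \cap \pi^{-1}(\ell \setminus Q)$.
There are three cases.
\begin{enumerate}
\item[(a)] $\ell \ne \ell_0$ and $\ell$ misses $Q$. Then $K_\ell = s(\ell)$ is
path connected.
\item[(b)] $\ell = \ell_0$. Then $K_\ell$ is the union of the cone over $J$ and
the curve $s[t,0]$, $t > 1/8$. This curve tends to the vertex of the cone as
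$t \to 1/8$. So $K_\ell$ is path connected.
\item[(c)] $\ell$ contains a point $q_n$. Then $\ell$ misses $J$ and the other
points of $Q$. So $K_\ell$ is the union of the images under $s$ of two
half-leaves.
\end{enumerate}

To obtain $\pi^{-1}(\ell)$ from $K_\ell$ one adds arcs that meet $K_\ell$ and,
in case~(c), one copy of $Z$. With Lemma~\ref{Z} this proves part~2.

In each case the path component in $K$ of a point of $K_\ell$ projects onto a
set containing a half-leaf. By Lemma~\ref{knaster} its closure projects onto
$N$. Part~3 now follows from Lemma~\ref{onto}.
\end{proof}

\subsection{Proof of Proposition~\ref{dichotomy}.}

By part~3 of Lemma~\ref{paths}, $K$ is connected.

Let $L$ be a subcontinuum of $X$ that does not contain $K$. By
Lemma~\ref{onto} we have $\pi(L) \ne N$, so $\pi(L)$ lies in a leaf
(Lemma~\ref{knaster}). By part~2 of Lemma~\ref{paths}, $L$ is covered by at
most four path connected subsets of $X$. By Lemma~\ref{arcs} it has at most
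four arc components.

In particular each proper subcontinuum of $K$ projects into a leaf. Since
$\pi(K) = N$ is not the union of two leaves, $K$ is indecomposable. \qed

\subsection{Proof of Proposition~\ref{hypotheses}.} \

\step{1} Let $L$ be a subcontinuum of $K$ that meets $\hD$ and is not contained
in it. By~\eqref{zeros}, the set $\rho_0(\pi(L))$ is an interval $[0, \delta]$
with $\delta > 0$. Given $d \in D$, choose $r_j \in (0, \delta]$ with
$r_j \to 0$ and $u(r_j) \to d$. Choose $\xi_j \in L$ with
$\rho_0(\pi(\xi_j)) = r_j$. Since $\xi_j \in K$, its coordinate $x_0$ equals
$u(r_j)$. Any limit point of the sequence $(\xi_j)$ belongs to $L$, lies over
$q_0$, and has $x_0 = d$. A point of $\hD$ is determined by its coordinate
$x_0$, so $\hD \subset L$. Thus $\hD$ is terminal in $K$.

\step{2} Let $L$ be a saturated proper subcontinuum of $K$. By part~3 of
Lemma~\ref{paths} we have $\pi(L) \subset Q$. As $Q$ is countable and $\pi(L)$
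is connected, $\pi(L) = \{ q_n \}$ for some $n$. If $n = 0$, then
$L \subset \hD$. Otherwise $L$ is a nonempty closed saturated subset of
$\pi^{-1}(q_n)$, which is a copy of $Z$. Since $Z$ is tight, $L$ is the whole
of this copy. \qed

\section{Fixed points in the subcontinua of $X$.}

We can now deduce the statements of the Introduction.

\begin{propA}
Every subcontinuum of $K$, including $K$ itself, has the fixed point property.
\end{propA}

\begin{proof}
For proper subcontinua this is Corollary~\ref{unique}. Let $F : K \to K$ be a
map. There are two cases.
\begin{enumerate}
\item[1.] $F$ is not surjective. Then $F(K)$ is a proper subcontinuum of $K$
that $F$ maps into itself. So it contains a fixed point.
\item[2.] $F$ is surjective. By Proposition~\ref{hypotheses} and
Lemma~\ref{Z}, the Invariance Criterion applies, and $F(\hD) = \hD$. The sine
curve is tree-like and has two arc components. So $F$ has a fixed point in
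$\hD$, by the theorem of Fugate and Mohler. \qedhere
\end{enumerate}
\end{proof}

Ma\'nka's theorem holds more generally for upper semicontinuous functions whose
values are continua~\cite{Ma}. The next corollary shows that Proposition~A has
no such extension.

\begin{corollary}
There is a tree-like continuum $K$, all of whose subcontinua have the fixed
point property, and an upper semicontinuous function $\Phi$ from $K$ to the set
of its subcontinua, such that $\xi \notin \Phi(\xi)$ for every $\xi \in K$.
\end{corollary}

\begin{proof}
Let $\Pi : K \to Y$ be the projection onto the coordinates $(y,e)$. It is
surjective, and each fiber is a point or a copy of $D$ or $Z$. Put
$\Phi(\xi) = \Pi^{-1}(\tg(\Pi(\xi)))$. This function has closed graph, so it is
upper semicontinuous. If $\xi \in \Phi(\xi)$, then $\tg$ fixes $\Pi(\xi)$,
contrary to Proposition~\ref{lift}.
\end{proof}

\subsection{Proof of Theorem A.}

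By Proposition~\ref{X}, $X$ is a tree-like continuum without the fixed point
property. Part~1 follows from Proposition~\ref{dichotomy},
Corollary~\ref{unique} and Proposition~A.

For part~2, let $L \subset X$ be a continuum irreducible about a finite set. By
Corollary~\ref{unique} we may assume that $K \subset L$. Let
$\xi_1, \ldots, \xi_m$ be the points of the finite set that lie outside $K$. By
part~1 of Lemma~\ref{paths} there is an arc $C_i$ from a point of $K$ to
$\xi_i$, and $C_i \subset L$ by Lemma~\ref{arcs}. Put
$$
L_0 = K, \qquad L_i = L_{i-1} \cup C_i \ \text{ for } 1 \le i \le m .
$$
By irreducibility $L = L_m$.

Since $X$ is tree-like, the set $C_i \cap L_{i-1}$ is connected, and it
contains an endpoint of $C_i$. So either $L_i = L_{i-1}$, or $L_i$ is the union
of $L_{i-1}$ and an arc that meets it in exactly one point. By Proposition~A
and Section~\ref{continua}, it follows by induction that each $L_i$ has the
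fixed point property. \qed

\section{Appendix.}

We prove Lemma~\ref{model}, which was used in Section~\ref{sec X}. For
$k \ge 1$ put $\Delta_k = [2^{-k}, 2^{-k+1}]$; the midpoint of this interval is
$t_k$.

\step{1} The open $1/k$-neighborhood of $D$ in $\R^4$ is connected. So it
contains a loop based at the origin that passes within $1/k$ of every point of
$D$. Let $u$ run through this loop on $\Delta_k$. Then $u$ is continuous and
bounded on $(0,1]$, and $u(\Delta_k) \to D$ in the Hausdorff metric. So its set
of cluster values at $0$ is $D$.

\step{2} The open $1/k$-neighborhood of $Z$ is connected and contains $u(t_k)$.
Choose in it a polygonal path that starts at $u(t_k)$ and passes within $1/k$
of every point of $Z$. In $\R^4$ such a path can be chosen without
self-intersections, by putting its vertices in general position. Let $P_k$ be
the resulting arc. This gives part~3.

\step{3} Let $\Delta_k'$ be the closed middle third of $\Delta_k$. Let
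$\varphi$ fix the endpoints of $\Delta_k$, equal $t_k$ on $\Delta_k'$, and be
affine on the two remaining thirds. Put $\varphi(0) = 0$. This gives part~1.

\step{4} Outside the intervals $\Delta_k'$ put $v = u \circ \varphi$. On
$\Delta_k'$ let $v$ run along $P_k$ from $u(t_k)$ to the other endpoint and
back. Then $v$ is continuous and bounded, and part~4 holds. Finally,
$$
v(\Delta_k) = u(\Delta_k) \cup P_k \longrightarrow D \cup Z = Z ,
$$
so the set of cluster values of $v$ at $0$ is $Z$. With step~1, this gives
part~2. \qed

\end{document}
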